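\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ad}{Ad}
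\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pt}{pt}

\begin{document}

\title{A Springer theory for Peterson varieties and Solomon's descent algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harada and Tymoczko asked whether the $S^1$-equivariant cohomology of a \textbf{Peterson variety} carries Springer-type representations. We answer this question in every Lie type. In rank at least two, the Weyl group cannot act compatibly with Chern classes. Its place is taken by \textbf{Solomon's descent algebra}.

We prove that the generically finite equivariant self-correspondences of the Peterson family span a copy of the descent algebra, just as those of the Grothendieck--Springer family span the group ring of the Weyl group. The descent algebra therefore acts on the integral cohomology of every fiber of the family, and we determine the rational composition factors. The homology of the Peterson variety is the \textbf{regular representation}. This action has a unique support-preserving lift to $S^1$-equivariant cohomology, given by a \textbf{positive, integral formula} on normalized Peterson Schubert classes.
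\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be the Peterson variety of a complex simple group with Weyl group $W$, and let $\cD\subseteq\Z W$ be Solomon's descent algebra. This paper provides
\begin{enumerate}
\item a geometric construction of $\cD$ as a ring of correspondences, which makes it act on the cohomology of every fiber of the Hessenberg family containing $Y$ (Theorem~\ref{thm:main});
\item a positive formula for the action on $H_*(Y)$, and a proof that $H_*(Y)$ is the regular representation (Theorems~\ref{thm:formula} and~\ref{thm:regular}); and
\item a canonical lift of the action to $H^*_{S^1}(Y)$ (Theorem~\ref{thm:equivariant}).
\end{enumerate}
We also compute the composition factors for all fibers (Theorem~\ref{thm:allfibers}), and we show that $\cD$ cannot be replaced by $\Z W$ (Proposition~\ref{prop:nogo}).

Some history will explain the problem. Harada and Tymoczko \cite{HT} introduced the Peterson Schubert classes in type $A$, proved a positive Monk formula for them, and listed several open questions. Their calculus has since been extended to all Lie types \cite{Dre} and explained by intersection theory \cite{GMS}, and the cohomology rings of all regular nilpotent Hessenberg varieties are now known \cite{AHHM,AHMMS}. The last question on their list asks for Springer-type representations on $H^*_{S^1}(Y)$. To our knowledge it has remained open. Tymoczko's dot action does not answer it, because that action lives on the regular semisimple Hessenberg variety and $H^*(Y)$ is its ring of invariants \cite{AHMMS}.

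Springer's representations \cite{Spr} can be built from the Grothendieck--Springer family $G\times_B\fb\to\fg$. The components of its fiber square are correspondences, generically finite over the total space, and their classes multiply like the elements of $W$; see \cite{KL,Lus,CG}. The Peterson variety is a fiber of the larger family
\[
\pi\colon\cX=G\times_BH\longrightarrow\fg,\qquad H=\fb\oplus\bigoplus_{i}\fg_{-\alpha_i}.
\]
Its fiber $Y_\xi$ is the flag variety for $\xi=0$, the toric variety of Weyl chambers for $\xi$ regular semisimple, and $Y$ for $\xi$ regular nilpotent. Our main theorem identifies the result of applying the same recipe to $\pi$.

\medskip
\noindent\textbf{Theorem.} \textit{The classes of the irreducible $G$-stable subvarieties of $\cX\times_\fg\cX$ that map generically finitely onto the first factor span a ring isomorphic to $\cD$. This ring acts on $H^*(Y_\xi;\Z)$ for every $\xi\in\fg$. For $\xi=0$ the action is the restriction of Springer's action of $\Z W$, and each restriction map $H^*(G/B;\Z)\to H^*(Y_\xi;\Z)$ is $\cD$-linear.}
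\medskip

In Springer theory, smallness of the family lets one check relations on a general fiber. The map $\pi$ is not even generically finite. We use torus localization instead (Proposition~\ref{prop:rigid}).

On the Peterson variety the action is very simple. The algebra $\cD$ has the basis $x_J=\sum_{u\in W^J}u$. Let $\bar p_L$ be the Peterson Schubert classes, scaled to be dual to the cell closures of $Y$. Then $x_J\cdot\bar p_L=0$ unless $L\subseteq J$, and in that case
\begin{equation}\label{eq:intro}
x_J\cdot\bar p_L=\sum_{u\in W^J,\ u\Delta_L\subseteq\Delta}\bar p_{uL}.
\end{equation}
The formula holds in both ordinary and $S^1$-equivariant cohomology.

Several ingredients are due to others. The description of $\cD$ by faces of the Coxeter arrangement goes back to Tits's appendix to \cite{Sol} and to Bidigare \cite{Bid}; see \cite{Bro}. The closest earlier work we know is that of Bastidas \cite{Bas}, who studied the polytope algebra of generalized permutahedra as a module over the monoid of faces. Through \cite{FS}, this amounts to the action on the toric fiber in Section~\ref{sec:retract}. The simple and projective $\cD$-modules were described algebraically in \cite{Sol,BBHT}. What is new here is the extension to the whole family, the identification with Springer's action, and the results on the singular fibers.

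Our results have two limitations, which we leave as questions.
\begin{itemize}
\item We treat only the Hessenberg space $H$ above. Is there a comparable algebra for the larger Hessenberg spaces? The appendix applies to all of them, but our computation on the general fiber is toric.
\item The action on $H^*_{S^1}(Y)$ is obtained as a unique lift. We do not claim that it is induced by the $S^1$-equivariant classes of our correspondences. Does $\cD$ act on $R\pi_*\Q$ equivariantly for the scaling of $\fg$?
\end{itemize}

\bigskip
\noindent\textbf{Notation and conventions.}
\medskip

$G$ is a complex simple group of adjoint type and rank $r$, with opposite Borel subgroups $B,B^-$ and maximal torus $T=B\cap B^-$. The Lie algebras of $G,B,T$ are $\fg,\fb,\ft$. We write $\cB=G/B$.

$\Delta=\{\alpha_i:i\in S\}$ is the set of simple roots. For $J\subseteq S$, we have the subset $\Delta_J$, the root subsystem $\Phi_J$, the parabolic subgroups $W_J$ and $P_J$, and the longest element $w_J$ of $W_J$. If $u\Delta_L=\Delta_K$ we write $K=uL$.

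$W^J=\{u\in W:u\Delta_J>0\}$ is the set of shortest representatives of $W/W_J$.

\textbf{Springer's action} on $H^*(\cB)$ and $H^*_T(\cB)$ is the left action induced by the right action of $W$ on $\cB\cong G_c/T_c$, where $G_c$ and $T_c$ are compact forms. On restrictions to fixed points it is $(u\cdot f)(wB)=f(wuB)$. The module $H^*(\cB;\Q)$ is the regular representation, and $H^0$ is trivial.

$H^T_*$ denotes equivariant Borel--Moore homology. Coefficients are in $\Z$ in Sections~\ref{sec:steinberg} and~\ref{sec:construction} and in the appendix, and in $\Q$ elsewhere.

\section{Peterson varieties, toric varieties, and the descent algebra}

This section collects the known facts that we need and introduces certain retractions of the toric fiber.

\subsection{The Peterson family}

We regard $\cX$ as the variety
\[
\cX=\{(\xi,gB)\in\fg\times\cB:\Ad(g^{-1})\xi\in H\}.
\]
It is a vector bundle over $\cB$, of total dimension $d=\dim\fg+r$. The first projection $\pi$ is proper, with fibers $Y_\xi\subseteq\cB$. The \textbf{Peterson variety} is $Y=Y_e$, where $e$ is a sum of nonzero root vectors, one for each simple root. It is stable under the circle $S^1\subseteq T$ on which every simple root has weight one. We write $H^*_{S^1}(\pt)=\Q[t]$.

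For $K\subseteq S$, the \textbf{Peterson Schubert class} $p_K\in H^{2|K|}_{S^1}(Y)$ is the restriction of the equivariant Schubert class of a chosen Coxeter element of $W_K$.

\begin{fact}[\cite{IT,GMS}]\label{fact:paving}
The sets $Y\cap Bw_KB/B\cong\C^{|K|}$, for $K\subseteq S$, form an affine paving of $Y$. The closure $Y_K$ of such a cell is the Peterson variety of the flag variety $P_K/B$, and it is the union of the cells indexed by the subsets of $K$. The equivariant pairing satisfies
\[
\langle p_K,[Y_L]\rangle=m_K\,\delta_{K,L}
\]
with $m_K$ a positive integer. In type $A$, with the Coxeter elements chosen in \cite{HT}, every $m_K$ equals $1$.
\end{fact}

We put $\bar p_K=p_K/m_K$. These classes form the basis of $H^*_{S^1}(Y)$ dual to the $[Y_K]$. Since they come from $\cB$, the map $H_*(Y)\to H_*(\cB)$ is injective, and we treat it as an inclusion.

\begin{fact}[\cite{DPS,AFZ}]\label{fact:toric}
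The map $\pi$ is smooth over the regular semisimple locus. For regular $s\in\ft$, the fiber $Y_s$ is the smooth projective toric variety of $T$ whose fan consists of the Weyl chambers and their faces. Moreover $[Y_s]=[Y]$ in $H_*(\cB)$.
\end{fact}

\subsection{Faces and the descent algebra}

The root hyperplanes divide $\ft_\R$ into relatively open cones, called \textbf{faces}. The linear span $\spn F$ of a face is a \textbf{flat}. Let $C$ be the antidominant chamber, and let $C_J$ be the face in its closure with stabilizer $W_J$. The faces of \textbf{type} $J$ form the set
\[
\cF_J=\{uC_J:u\in W^J\}.
\]
They have codimension $|J|$.

The \textbf{Tits product} $FF'$ is the face containing $a+\delta b$, for $a\in F$, $b\in F'$ and small $\delta>0$. It is associative and $W$-equivariant, and it has the following standard properties \cite{Bro}.

\begin{fact}\label{fact:tits}
\begin{enumerate}
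\item $\spn{FF'}$ is the smallest flat containing $F$ and $F'$. If $F'\subseteq\spn F$ then $FF'=F$.
\item If $F'$ lies in the closure of $F''$, then $FF'$ lies in the closure of $FF''$.
\item If $u\in W^J$ then $(uC_J)C=uC$.
\end{enumerate}
\end{fact}

By (3) and equivariance, for every $w\in W$ we have an equality of formal sums
\begin{equation}\label{eq:chambers}
\sum_{F\in\cF_J}F(wC)=\sum_{u\in W^J}wuC.
\end{equation}
Let $a_{K,J}^L$ be the number of pairs $(F,F')\in\cF_J\times\cF_K$ whose product is a given face of type $L$. Applying \eqref{eq:chambers} twice gives Solomon's relations among the elements $x_J=\sum_{u\in W^J}u$:
\begin{equation}\label{eq:solomon}
x_Kx_J=\sum_La_{K,J}^L\,x_L.
\end{equation}
By Fact~\ref{fact:tits}(1), only sets with $|L|\le|K|$ occur. The $2^r$ elements $x_J$ are linearly independent, and their $\Z$-span is the \textbf{descent algebra} $\cD$. Its identity is $x_S$. We write $\cD_\Q=\cD\otimes\Q$.

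\subsection{Retractions of the toric fiber}\label{sec:retract}

Fix a regular $s\in\ft$. Each face $F$ indexes a $T$-orbit $O(F)\subseteq Y_s$, with closure $V(F)$. The open orbit is $O(0)$. A cocharacter in $wC$ contracts the open set $wB^-B/B$ to $wB$. Hence $O(wC)=\{wB\}$, and the toric chart of the chamber $wC$ is $Y_s\cap wB^-B/B$. It follows that
\begin{equation}\label{eq:orbits}
O(F)=\{y\in Y_s:\ \text{for all $w$,}\ \ y\in wB^-B/B\iff F\subseteq\overline{wC}\}.
\end{equation}

For a flat $\Pi$, let $X_\Pi$ be the toric variety of the fan cut out in $\ft_\R/\Pi$ by the root hyperplanes containing $\Pi$. This fan is the star of any face $F$ spanning $\Pi$, so $V(F)\cong X_\Pi$.

\begin{lemma}\label{lem:retract}
For each face $F$ there is a unique morphism $\eps_F\colon Y_s\to Y_s$ such that
\[
\eps_F(y)=\lim_{z\to0}\lambda(z)y\qquad\text{for $y\in O(0)$ and every cocharacter $\lambda\in F$.}
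\]
It is $T$-equivariant and has the following properties.
\begin{enumerate}
\item It is the composite of the toric morphism $Y_s\to X_{\spn F}$ with an isomorphism onto $V(F)$.
\item It maps $O(F')$ onto $O(FF')$, and $\eps_F\eps_{F'}=\eps_{FF'}$.
\item The class $\eps_{F*}[V(F')]$ equals $[V(FF')]$ if $F\subseteq\spn{F'}$, and is zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness holds because $O(0)$ is dense. Choose $y_0\in O(0)$, and let $y_F\in O(F)$ be its limit under a cocharacter in $F$. For $a\in F$ and $b\in F'$ we have $b\equiv\delta^{-1}(a+\delta b)$ modulo $\spn F$. So the projection $\ft_\R\to\ft_\R/\spn F$ carries $F'$ into the image of $FF'$, which is a relatively open cone of the star of $F$. The projection is therefore a map of fans. It defines an equivariant morphism $\eps_F\colon Y_s\to V(F)$ sending $y_{F'}$ to $y_{FF'}$.

This proves existence, (1), and the first half of (2). The equivariant morphisms $\eps_F\eps_{F'}$ and $\eps_{FF'}$ agree at $y_0$, so they are equal. Finally, the stabilizer of $y_{F'}$ is the subtorus determined by $\spn{F'}$. Thus $O(F')\to O(FF')$ is an isomorphism when $F\subseteq\spn{F'}$, and lowers dimension otherwise. This gives (3).
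\end{proof}

The defining limit shows that a representative $\dot w\in G$ of $w$ conjugates $\eps_F$ on $Y_s$ to $\eps_{wF}$ on $Y_{ws}$.

\begin{lemma}\label{lem:classes}
If $F$ has type $K$, then $[V(F)]=[Y_K]$ in $H_*(\cB)$. In particular, the image of $H_*(Y_s)$ in $H_*(\cB)$ is $H_*(Y)$.
\end{lemma}

\begin{proof}
The intersection $Y_s\cap P_K/B$ is the regular semisimple fiber of the Peterson family of the Levi subgroup of $P_K$. By Fact~\ref{fact:toric}, applied to each simple factor, it is irreducible and has class $[Y_K]$. It is $T$-stable with fixed points $wB$ for $w\in W_K$, so it equals $V(C_K)$. The subvariety $V(wC_K)$ of $Y_s$ is the translate by $\dot w$ of the subvariety $V(C_K)$ of $Y_{w^{-1}s}$, so it has the same class. The last assertion holds because orbit closures span the homology of a smooth projective toric variety.
\end{proof}

\section{The Steinberg variety and restriction to a toric fiber}\label{sec:steinberg}

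We now recall how correspondences act on all fibers of $\pi$ at once. Put
\[
Z=\cX\times_\fg\cX=\{(\xi,y,y'):y,y'\in Y_\xi\},
\]
with projections $q_1,q_2\colon Z\to\cX$. Let $\cP=R\pi_*\Z$, viewed in the $T$-equivariant derived category of $\fg$. Adjunction, proper base change and the smoothness of $\cX$ give
\begin{equation}\label{eq:ext}
\Hom(\cP,\cP[k])=\Hom(Rq_{1*}q_2^*\Z,\Z[k])=H^k_T(Z,q_1^!\Z)=H^T_{2d-k}(Z),
\end{equation}
as in \cite[\S8.6]{CG}. So a $T$-stable subvariety $Z'\subseteq Z$ of dimension $d$ defines an endomorphism $[Z']$ of $\cP$.

The ring $\End(\cP)$ acts on the global cohomology of $\cP$, which is $H^*(\cX)=H^*(\cB)$. It also acts on each stalk $H^*(Y_\xi)$. These actions preserve degrees and commute with the restriction maps $H^*(\cB)\to H^*(Y_\xi)$. The same is true in $T$-equivariant cohomology when $\xi\in\ft$.

Over the regular semisimple locus $Z$ is smooth. For regular $s\in\ft$, Poincar\'e duality there lets us restrict $c\in H^T_*(Z)$ to a class $c|_s\in H^*_T(Y_s\times Y_s)$. By base change, $c$ acts on $H^*_T(Y_s)$ as the correspondence
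\begin{equation}\label{eq:stalk}
f\longmapsto q_{1*}\big(c|_s\cdot q_2^*f\big).
\end{equation}
In particular, the graph of an equivariant morphism $\phi$ acts as $\phi^*$.

The next statement is the special case of Proposition~\ref{prop:rigid} that we need.

\begin{proposition}\label{prop:faithful}
For every regular $s\in\ft$, the ring $\End(\cP)$ acts faithfully on $H^*_T(Y_s)$.
\end{proposition}

We call $s$ \textbf{general} if it lies in a suitable dense open subset of the regular elements of $\ft$.

\begin{lemma}\label{lem:general}
Let $Z'\subseteq Z$ be a closed irreducible $G$-stable subvariety of dimension $d$ that dominates $\fg$. Let $Z''\subsetneq Z'$ be closed and $G$-stable. For general $s$, the fiber $Z'_s$ has pure dimension $r$, none of its components lies in $Z''$, and $[Z']|_s$ is the sum of the classes of its components.
\end{lemma}

\begin{proof}
Enlarge $Z''$ so that it contains the singular locus of $Z'$. Over a dense open subset $U\subseteq\fg$, the fibers of $Z'$ have pure dimension $r$, the fibers of $Z''$ have smaller dimension, and $Z'\setminus Z''\to\fg$ is smooth. We may replace $U$ by the union of its $G$-translates. Then $U$ meets the regular elements of $\ft$. For $s$ in this intersection, $Z'$ meets $Y_s\times Y_s$ properly and generically transversally.
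\end{proof}

\section{A geometric construction of the descent algebra}\label{sec:construction}

\begin{definition}
A \textbf{Springer correspondence} of $\pi$ is a closed irreducible $G$-stable subvariety $Z'\subseteq Z$ such that $q_1\colon Z'\to\cX$ is surjective and generically finite.
\end{definition}

For the Grothendieck--Springer family, this definition picks out the $|W|$ components of the fiber square. We now construct $2^r$ Springer correspondences of $\pi$.

The pairs $(s,y)$ with $s\in\ft$ regular and $y\in O(0)\subseteq Y_s$ form an irreducible variety. On it the map $(s,y)\mapsto\eps_{C_J}(y)$ is a morphism, because the limit under an antidominant cocharacter is a morphism on $B^-B/B$.

\begin{definition}
For $J\subseteq S$, let $Z_J$ be the closure of
\[
Z_J^\circ=G\cdot\{(s,y,\eps_{C_J}(y)):s\in\ft\text{ regular},\ y\in O(0)\subseteq Y_s\}.
\]
\end{definition}

\begin{lemma}\label{lem:ZJ}
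The variety $Z_J$ is a Springer correspondence. For general $s$, its class acts on $H^*_T(Y_s)$ as $\sum_{F\in\cF_J}\eps_F^*$.
\end{lemma}

\begin{proof}
The set $Z_J^\circ$ is constructible, irreducible and $G$-stable. An element of $G$ that carries one regular element of $\ft$ to another normalizes $T$. So the fiber of $Z_J^\circ$ over a regular $s\in\ft$ is the union, over $F\in\cF_J$, of the graphs of the maps $\eps_F|_{O(0)}$. These graphs are distinct, since the maps have distinct images $O(F)$. Hence $Z_J$ has dimension $d$ and dominates $\cX$, so it is a Springer correspondence. Now apply Lemma~\ref{lem:general}, with $Z''$ the closure of $Z_J\setminus Z_J^\circ$, and then \eqref{eq:stalk}.
\end{proof}

Other Springer correspondences give no further classes.

\begin{lemma}\label{lem:all}
The class of every Springer correspondence $Z'$ is a nonnegative integral combination of the classes $[Z_J]$.
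\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:general}, with $Z''$ the locus where $q_1|_{Z'}$ has positive fiber dimension. For general $s$, each component of $Z'_s$ is $T$-stable, has dimension $r$, and dominates $Y_s$. It therefore contains a point $(y,y')$ with $y\in O(0)$, and it is the closure of the $T$-orbit of this point. If $y'\in O(F)$, then $y'=a\cdot\eps_F(y)$ for some $a\in T$. So the component is the graph of $a\circ\eps_F$. Translation by $a$ is equivariantly homotopic to the identity. Thus $[Z']$ acts on $H^*_T(Y_s)$ as
\[
\sum_Fn_F(s)\,\eps_F^*,
\]
where $n_F(s)$ is the number of $y'\in O(F)$ with $(s,y,y')\in Z'$, for any fixed $y\in O(0)$.

By \eqref{eq:orbits}, the function $n_F$ is constructible, so it takes a constant value for general $s$. Since $Z'$ is $G$-stable, $n_{wF}(ws)=n_F(s)$. The general value therefore depends only on the type $J$ of $F$; call it $n_J$. By Lemma~\ref{lem:ZJ} and Proposition~\ref{prop:faithful}, $[Z']=\sum_Jn_J[Z_J]$.
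\end{proof}

We are ready for the main theorem.

\begin{theorem}[\textbf{Springer theory for the descent algebra}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The assignment $x_J\mapsto[Z_J]$ is an injective ring homomorphism $\cD\to\End(\cP)$. Its image is the span of the classes of all Springer correspondences of $\pi$.
\item The resulting action of $\cD$ on $H^*(\cB;\Z)$ is the restriction of Springer's action of $\Z W$.
\item For every $\xi\in\fg$, the group $H^*(Y_\xi;\Z)$ is a graded $\cD$-module, and the restriction map $H^*(\cB;\Z)\to H^*(Y_\xi;\Z)$ is $\cD$-linear.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $s$ general for all the $Z_J$. By Lemmas~\ref{lem:ZJ} and~\ref{lem:retract}(2), the product $[Z_K][Z_J]$ acts on $H^*_T(Y_s)$ as
\[
\sum_{F'\in\cF_K}\sum_{F\in\cF_J}\eps_{F'}^*\eps_F^*
=\sum_{F\in\cF_J}\sum_{F'\in\cF_K}\eps_{FF'}^*
=\sum_La_{K,J}^L\sum_{F''\in\cF_L}\eps_{F''}^*.
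\]
Proposition~\ref{prop:faithful} gives $[Z_K][Z_J]=\sum_La^L_{K,J}[Z_L]$. These are the relations \eqref{eq:solomon}. Also $Z_S$ is the diagonal. So we have a ring homomorphism, and Lemma~\ref{lem:all} identifies its image. Part (3) follows from the discussion after \eqref{eq:ext}.

For (2), let $f\in H^*_T(\cB)$. The fiber $Y_s$ contains every $T$-fixed point of $\cB$, and restriction to $Y_s$ commutes with $[Z_J]$. By Lemma~\ref{lem:retract}(2) and \eqref{eq:chambers},
\[
([Z_J]f)(wB)=\sum_{F\in\cF_J}f(\eps_F(wB))=\sum_{u\in W^J}f(wuB)=(x_J\cdot f)(wB).
\]
A class in $H^*_T(\cB)$ is determined by its restrictions to the fixed points, so $[Z_J]f=x_J\cdot f$. Since $H^*_T(\cB)\to H^*(\cB)$ is surjective, this proves (2). Finally, $\Z W$ acts faithfully on $H^*(\cB)$, so the homomorphism in (1) is injective.
\end{proof}

\section{A positive formula and the regular representation}

From here on, coefficients are rational and $s\in\ft$ is general. By duality each $H_*(Y_\xi)$ is a right $\cD$-module, and the maps $H_*(Y_\xi)\to H_*(\cB)$ are $\cD$-linear.

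\subsection{The action on the cell closures}

\begin{theorem}\label{thm:formula}
For all $J,K\subseteq S$, the following holds in $H_*(Y)$:
\begin{equation}\label{eq:formula}
[Y_K]\cdot x_J=\sum_{L\subseteq J}c_{K,J}^L\,[Y_L],\qquad
c_{K,J}^L=\#\{u\in W^J:u\Delta_L=\Delta_K\}.
\end{equation}
The sum of the coefficients is the number of faces of type $J$ contained in $\spn{C_K}$.
\end{theorem}

\begin{proof}
We may compute in $H_*(\cB)$, where $[Y_K]$ is the image of $[V(C_K)]\in H_*(Y_s)$. Lemmas~\ref{lem:ZJ} and~\ref{lem:retract}(3) give
\[
[Y_K]\cdot x_J=\sum_{F\in\cF_J,\ F\subseteq\spn{C_K}}[V(FC_K)].
\]

Write $F=uC_J$ with $u\in W^J$. The condition $F\subseteq\spn{C_K}$ says that $u^{-1}\Delta_K\subseteq\Phi_J$. Suppose it holds, and let $k\in K$. Since $u$ preserves the signs of the roots in $\Phi_J$, the root $u^{-1}\alpha_k$ is positive. It is simple, for otherwise it would be a sum of two positive roots of $\Phi_J$, and then $\alpha_k$ would be a sum of two positive roots. So the condition is equivalent to $u\Delta_L=\Delta_K$ for some $L\subseteq J$.

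In that case Fact~\ref{fact:tits} shows that $FC_K$ lies in the closure of $FC=uC$, and that it spans $\spn{C_K}=\spn{uC_L}$. Hence $FC_K=uC_L$. By Lemma~\ref{lem:classes}, $[V(FC_K)]=[Y_L]$.
\end{proof}

\subsection{The module structure}

Call $K$ and $L$ \textbf{associate} if the flats $\spn{C_K}$ and $\spn{C_L}$ are $W$-conjugate. The associate classes $\kappa$ correspond to the conjugacy classes of Levi subgroups of $G$. For $K\in\kappa$, put
\[
\chi_\kappa(x_J)=\#\{F\in\cF_J:F\subseteq\spn{C_K}\}.
\]
This number depends only on $\kappa$ and $J$. Let $M_\kappa\subseteq H_*(Y)$ be the span of the $[Y_K]$ with $K\in\kappa$.

\begin{theorem}\label{thm:regular}
The module $H_*(Y)$ is isomorphic to the right regular representation of $\cD_\Q$. In the decomposition
\[
H_*(Y)=\bigoplus_\kappa M_\kappa,
\]
each indecomposable projective right $\cD_\Q$-module occurs exactly once. The unique simple quotient of $M_\kappa$ is the one-dimensional character $\chi_\kappa$.
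\end{theorem}

\begin{proof}
For a face $F$, let $\tau_F=\operatorname{td}(V(F))\cap[V(F)]$ be the homology Todd class, and let $\tau=\tau_0$ be that of $Y_s$. We claim that $\eps_{F*}\tau=\tau_F$ in $H_*(V(F))$.

Let $\cL$ be an ample line bundle on $V(F)$. The bundles $\cL$ and $\eps_F^*\cL$ are globally generated and have the same polytope. Both Euler characteristics therefore count the lattice points of that polytope \cite[\S3.5]{Ful}. By Hirzebruch--Riemann--Roch, $\eps_{F*}\tau$ and $\tau_F$ have the same pairing with $\operatorname{ch}(\cL)$. These Chern characters span $H^*(V(F))$, because this ring is generated in degree two and the integral ample classes are Zariski dense in $H^2$. The claim follows.

By Lemma~\ref{lem:classes}, the images of all the $\tau_F$ in $H_*(\cB)$ lie in $H_*(Y)$. There we have
\[
\tau\cdot x_J=\sum_{F\in\cF_J}\tau_F=|W^J|\,[Y_J]+(\text{terms of lower degree}).
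\]
So the classes $\tau\cdot x_J$ form a basis, and $x\mapsto\tau\cdot x$ is an isomorphism $\cD_\Q\to H_*(Y)$.

By \eqref{eq:formula}, each $M_\kappa$ is a submodule. It is a direct summand of the regular representation, hence projective. Let $\sigma\colon M_\kappa\to\Q$ send every $[Y_K]$ to $1$. Theorem~\ref{thm:formula} gives
\[
\sigma(m\cdot x_J)=\chi_\kappa(x_J)\,\sigma(m).
\]
So $\ker\sigma$ is a submodule, and the quotient is the character $\chi_\kappa$. For $K,L\in\kappa$, the only possible term in $[Y_K]\cdot x_L$ is $[Y_L]$. Hence
\begin{equation}\label{eq:generate}
m\cdot x_L=\chi_\kappa(x_L)\,\sigma(m)\,[Y_L]\qquad(m\in M_\kappa,\ L\in\kappa),
\end{equation}
and here $\chi_\kappa(x_L)\ne0$. Every $m\notin\ker\sigma$ therefore generates $M_\kappa$, so $\ker\sigma$ is its unique maximal submodule.

The number $\chi_\kappa(x_J)$ is nonzero exactly when $\spn{C_K}$ contains a conjugate of $\spn{C_J}$. It follows that the characters $\chi_\kappa$ are distinct, and so the $M_\kappa$ are pairwise nonisomorphic. Since their sum is the regular representation, they exhaust the indecomposable projectives.
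\end{proof}

\subsection{The other fibers}

For a flat $\Pi$, let $A_\Pi\subseteq H^*(Y_s)$ be the pullback of $H^*(X_\Pi)$. By Lemma~\ref{lem:retract}(1), it is the image of the idempotent $\eps_F^*$ for any face $F$ spanning $\Pi$. We have $A_{\Pi'}\subseteq A_\Pi$ when $\Pi'\supseteq\Pi$. Define
\[
E_\Pi=A_\Pi\Big/\sum_{\Pi'\supsetneq\Pi}A_{\Pi'},\qquad
E_\kappa=\bigoplus_{\Pi\in W\cdot\spn{C_K}}E_\Pi\quad(K\in\kappa).
\]
The action of $W$ on the fan makes $H^*(Y_s)$ and $E_\kappa$ graded $W$-modules. Let $\cB_\xi$ be the fiber of the Grothendieck--Springer family over $\xi$, with its Springer representation on $H^*(\cB_\xi)$.

\begin{theorem}\label{thm:allfibers}
For every $\xi\in\fg$, the multiplicity of $\chi_\kappa$ as a composition factor of $H^m(Y_\xi)$ is the dimension of the degree $m$ part of
\[
\big(H^*(\cB_\xi)\otimes E_\kappa\big)^W.
\]
\end{theorem}

\begin{proof}
We first treat the toric fiber. Let $F$ span $\Pi$, and recall that $\eps_{F'}^*\eps_F^*=\eps^*_{FF'}$. So $\eps_{F'}^*$ maps $A_\Pi$ into $A_{\spn{FF'}}$. By Fact~\ref{fact:tits}(1), it acts on $E_\Pi$ as $1$ if $F'\subseteq\Pi$ and as $0$ otherwise.

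Filter $H^*(Y_s)$ by the sums $A^{(k)}$ of the $A_\Pi$ with $\operatorname{codim}\Pi\le k$. Suppose $\Pi$ has codimension $k$ and $f\in A_\Pi\cap A^{(k-1)}$. Then $f=\eps_F^*f$ lies in $\sum_{\Pi'\supsetneq\Pi}A_{\Pi'}$. So $E_\Pi$ embeds in $A^{(k)}/A^{(k-1)}$. These subspaces span the quotient. They are independent, since the operators $\eps_{F'}^*$ have distinct systems of eigenvalues on them. Thus the associated graded space of $H^*(Y_s)$ is $\bigoplus_\kappa E_\kappa$, and $\cD$ acts on $E_\kappa$ through $\chi_\kappa$.

We now use three known results.
\begin{itemize}
\item By the decomposition theorem, $\cP\otimes\Q$ is a sum of shifted simple perverse sheaves. All of them have full support \cite{PS}.
\item The monodromy on $H^*(Y_s)$ is the dot action of $W$ \cite{BrCh,BC}. This is the action induced by the fan, since both are given on fixed points by $(wf)(vB)=w\cdot f(w^{-1}vB)$.
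\item If $N$ is a $W$-module, the intersection complex extending the associated local system has stalk $(H^*(\cB_\xi)\otimes N)^W$ at $\xi$, functorially in $N$ \cite{Lus}.
\end{itemize}
Endomorphisms of $\cP$ preserve the perverse filtration. So $H^*(Y_\xi)$ has a $\cD$-stable filtration with graded pieces $(H^*(\cB_\xi)\otimes H^{j}(Y_s))^W$. An endomorphism of an intersection complex is determined on a dense open set, so $\cD$ acts on these pieces through the second factor. Taking $W$-invariants is exact, and the theorem follows from the toric case.
\end{proof}

\section{Springer-type representations on $S^1$-equivariant cohomology}

We return to the question of Harada and Tymoczko. On the equivariant cohomology of a Springer fiber, the Weyl group and the Chern classes of line bundles generate an action of the graded Hecke algebra. We first show that this does not happen for $Y$. For a character $\mu$ of $T$, let $c(\mu)$ be the first Chern class of the associated line bundle on $\cB$, normalized so that dominant weights give nef classes.

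\begin{proposition}\label{prop:nogo}
Suppose $r\ge2$. There is no linear action of $W$ on $H^*(Y)$ satisfying
\[
w\big(c(\mu)f\big)=c(w\mu)\,w(f)\qquad\text{for all $w$, $\mu$ and $f$.}
\]
Consequently, no $\Q[t]$-linear action of $W$ on $H^*_{S^1}(Y)$ satisfies this identity modulo $t$.
\end{proposition}

\begin{proof}
The classes $c(\mu)$ generate $H^*(\cB)$. So such an action would make the annihilator of $H^*(Y)$ in $H^*(\cB)$ stable under $W$. This annihilator is the kernel of restriction. Dually, the line $\Q[Y]\subseteq H_{2r}(\cB)$ would be $W$-stable. The trivial representation occurs in $H_*(\cB)$ only in degree zero, so some simple reflection $s_i$ would act on this line by $-1$. Then $\int_Yc(\mu)^r=0$ whenever $s_i\mu=\mu$.

Since $r\ge2$, there is a nonzero dominant $\mu$ fixed by $s_i$. By Fact~\ref{fact:toric}, $\int_Yc(\mu)^r$ is the normalized volume of the convex hull of $W\mu$. This volume is positive because $W$ acts irreducibly, a contradiction. The last assertion follows from $H^*(Y)=H^*_{S^1}(Y)/(t)$.
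\end{proof}

The descent algebra does act. By Theorem~\ref{thm:formula}, the operator $x_J$ on $H^*(Y)$ kills every class that restricts to zero on $Y_J$. We call an action with this property \textbf{support-preserving}.

\begin{theorem}\label{thm:equivariant}
There is exactly one graded, $\Q[t]$-linear, support-preserving action of $\cD$ on $H^*_{S^1}(Y)$ that reduces modulo $t$ to the action of Theorem~\ref{thm:main}. It is given by
\begin{equation}\label{eq:equivariant}
x_J\cdot\bar p_L=
\begin{cases}
\sum_Kc^L_{K,J}\,\bar p_K&\text{if }L\subseteq J,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
which is formula \eqref{eq:intro}. The dual module $H_*^{S^1}(Y)$ is free of rank one over $\cD\otimes\Q[t]$.
\end{theorem}

\begin{proof}
Formula \eqref{eq:equivariant} is the transpose of \eqref{eq:formula}, extended $\Q[t]$-linearly. So it defines a graded action with the right reduction, and Theorem~\ref{thm:regular} gives the freeness. By Fact~\ref{fact:paving}, the kernel of restriction to $Y_J$ is spanned over $\Q[t]$ by the $\bar p_L$ with $L\not\subseteq J$. Hence the action is support-preserving.

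For uniqueness, take any action with the stated properties and pass to the dual basis. The grading and the support condition say that
\[
[Y_K]\cdot x_J=\sum_{L\subseteq J,\ |L|\ge|K|}\gamma^L_{K,J}\,t^{|L|-|K|}\,[Y_L]
\]
for some rational numbers $\gamma^L_{K,J}$. It suffices to show that no positive power of $t$ occurs, for then the action is determined by its reduction.

This is clear when $|J|\le|K|$. In particular, \eqref{eq:generate} gives $[Y_K]\cdot x_K=n[Y_K]$ with $n=\chi_\kappa(x_K)\neq0$, where $\kappa$ is the class of $K$. For arbitrary $J$, the relations \eqref{eq:solomon} now give
\[
n\,[Y_K]\cdot x_J=[Y_K]\cdot x_Kx_J=\sum_{|L|\le|K|}a^L_{K,J}\,[Y_K]\cdot x_L.
\]
No term on the right involves $t$.
\end{proof}

In type $A$ the classes $\bar p_L$ are the Peterson Schubert classes of \cite{HT}, and the rule counts permutations.

\begin{corollary}
Let $Y$ be the Peterson variety of type $A_{n-1}$, and let $L,J\subseteq\{1,\dots,n-1\}$. If $L\not\subseteq J$ then $x_J\cdot p_L=0$. If $L\subseteq J$ then
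\[
x_J\cdot p_L=\sum_up_{\{u(l)\,:\,l\in L\}}
\]
in $H^*_{S^1}(Y)$, where $u$ runs over the permutations in $S_n$ with $u(j)<u(j+1)$ for all $j\in J$ and $u(l+1)=u(l)+1$ for all $l\in L$.
\end{corollary}

\begin{example}
Take $n=4$ and $J=\{2,3\}$, so that $W^J=\{1234,\,2134,\,3124,\,4123\}$. The operator $x_J$ kills $p_L$ when $1\in L$, and
\[
x_J\cdot1=4,\qquad x_J\cdot p_2=2p_1+p_2,\qquad x_J\cdot p_3=p_2+2p_3,\qquad x_J\cdot p_{23}=p_{12}+p_{23}.
\]
We can check this against Springer's action in ordinary cohomology. Let $z_1,\dots,z_4$ be the usual generators of $H^*(\cB)$, so that $p_i=z_1+\dots+z_i$. Using $\sum z_i=0$ we find
\[
\sum_{u\in W^J}\big(z_{u(1)}+z_{u(2)}\big)=3z_1+z_2=2p_1+p_2.
\]
The class $z_1(z_1-z_2)$ vanishes on $Y$. Using also $\sum z_i^2=0$ we find
\[
\sum_{u\in W^J}z_{u(1)}\big(z_{u(1)}-z_{u(2)}\big)=z_1(z_1-z_2).
\]
So $x_J$ keeps this class in the kernel of restriction, as Theorem~\ref{thm:main} predicts.
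\end{example}

\appendix
\section{Correspondences of Hessenberg families are determined on one fiber}

In this appendix $H$ is any \textbf{Hessenberg space}, that is, any $B$-stable subspace of $\fg$ containing $\fb$. Define $\cX$, $\pi$, $Y_\xi$, $Z$ and $\cP$ as before, and let $d=\dim\cX$. The map $\pi$ is smooth over the regular semisimple locus, and for regular $s\in\ft$ the fixed points of $Y_s$ are the points $wB$ for $w\in W$ \cite{DPS}. So \eqref{eq:ext} and \eqref{eq:stalk} remain valid.

\begin{proposition}\label{prop:rigid}
Let $s\in\ft$ be regular. A class in $H^T_*(Z;\Z)$ that acts as zero on $H^*_T(Y_s;\Z)$ is zero.
\end{proposition}

\begin{proof}
Let $R=H^*_T(\pt;\Z)$, and let $Q$ be its field of fractions. We first show that $H^T_*(Z)$ is a free $R$-module. Stratify $Z$ by the preimages of the $G$-orbits in $\cB\times\cB$. The stratum over the orbit of $(B,wB)$ is a vector bundle over that orbit, with fiber $H\cap\Ad(\dot w)H$. The orbit is in turn an affine space bundle over $\cB$. So the equivariant Borel--Moore homology of each stratum is free and concentrated in even degrees. The long exact sequences of the stratification therefore break into split short exact sequences, which proves freeness.

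It now suffices to prove injectivity after tensoring with $Q$. Since $\ft\subseteq H$, the fixed locus of $Z$ is
\[
Z^T=\bigsqcup_{v,w\in W}\ft\times\{vB\}\times\{wB\}.
\]
The Borel--Moore homology of $\ft$ is spanned by its fundamental class. By the localization theorem, the fundamental classes $b_{v,w}$ of these components form a $Q$-basis of $H^T_*(Z)\otimes_RQ$.

The variety $Z$ is smooth along $Y_s\times Y_s$. The component indexed by $(v,w)$ meets $Y_s\times Y_s$ only in the point $(vB,wB)$, so $b_{v,w}|_s$ vanishes at every other fixed point. At $(vB,wB)$ its value is the Euler class of the normal space to the component. This is nonzero, because the normal space to a component of the fixed locus has no zero weight.

Identify $H^*_T(Y_s)\otimes_RQ$ with $Q^W$ by restriction to the fixed points. By \eqref{eq:stalk} and the localization formula for $q_{1*}$, the class $b_{v,w}$ acts as a nonzero multiple of the matrix unit in position $(v,w)$. These operators are linearly independent, which proves the proposition.
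\end{proof}

\end{document}
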